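\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}{Open Question}

\newcommand{\RPC}{\textsf{RPC}}
\newcommand{\HM}{\textsf{HM}}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}

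\title{\textbf{Near-Optimal Deterministic Replacement Path Covering\\ via Restoration in Directed Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(L,f)$-replacement path covering (\RPC) of a graph $G$ is a family of subgraphs with the following property. Whenever at most $f$ edges fail and two vertices are still joined by a shortest path of at most $L$ edges, some member contains such a path and no failed edge. For $f\le L$, random sampling gives about $\binom{L+f}{f}$ subgraphs. The deterministic construction of Karthik and Parter gives roughly $(Lf)^{f+1}$. A recent one of Bil\`o et al.\ gives $\Ot(L^{f+o(1)})$ for $f=o(\log L)$, but it needs the answers to all $n^{\Theta(f)}$ fault queries. We prove the following, where $b=\min\{L,f\}$.
\begin{itemize}
\item For all $L$ and $f$, every integer-weighted directed graph has an \RPC{} with $\Ot\big(\binom{L+f+1}{f}\big)\cdot 2^{O(\sqrt b\log^{3/2}(2b))}$ subgraphs. It is computed deterministically, in time near-linear in this bound times $m$, plus $\Ot(mn)$. For constant $f$ this gives the optimal $\Ot(L^f)$ subgraphs, with polylogarithmic query time.
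\item For all $L$ and $f$, some graph needs $\binom{L+f+1}{f}$ subgraphs.
\end{itemize}
The main tool is a restoration lemma for \emph{directed} graphs. In $\Ot(mn)$ time one can give every vertex polylogarithmically many trees so that, after any $f$ failures, every remaining distance is realized by a concatenation of $\Ot(f^3)$ tree paths and edges.
\end{abstract}

\tableofcontents

\section{Introduction}

A fault-tolerant graph algorithm has to prepare for about $m^f$ fault events while doing far less than $m^f$ work. Weimann and Yuster \cite{WY13} found a general way to do so for short paths: delete edges at random, many times over, and run a fault-free algorithm in each resulting subgraph. A single subgraph then serves many fault events. This idea underlies distance sensitivity oracles \cite{WY13} and fault-tolerant spanners \cite{DK11}. Karthik and Parter \cite{KP24} isolated the property that the subgraphs must have. Call a shortest $s$-$t$ path in $G\setminus F$ a \emph{replacement path} for $(s,t,F)$.

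\begin{definition}[Replacement Path Covering]
A family $\cG$ of subgraphs of $G$ is an \emph{$(L,f)$-\RPC} if the following holds for every set $F$ of at most $f$ edges. There is a subfamily $\cG_F\subseteq\cG$ whose members contain no edge of $F$ such that, whenever $(s,t,F)$ has a replacement path with at most $L$ edges, some member of $\cG_F$ contains such a path. The \emph{covering value} is $\CV(\cG)=|\cG|$. The \emph{query time} is the time needed to list the indices of $\cG_F$, given $F$.
\end{definition}

Suppose for this discussion that $f\le L$. The randomized covering of \cite{WY13} has value $O(fL^f\log n)$. Alon, Chechik and Cohen \cite{ACC19} asked how small a covering can be computed deterministically and efficiently. The main theorem of \cite{KP24} gives value $(O(Lf\log n))^{f+1}$, with a smaller logarithmic factor in several ranges, in time $\Ot(m\cdot\CV)$.

The randomized side is now well understood. Bil\`o, Choudhary, Cohen and Schirneck \cite{BCCS26} showed that sampling gives value $O(f^{3/2}\binom{L+f}{f}\log n)$ and that $\binom{L+f-1}{f}$ subgraphs can be necessary. On the deterministic side, Bil\`o, Chechik, Choudhary, Cohen and Schirneck \cite{BCC26} derandomized the sampling trees of \cite{BCC25} and obtained value $\Ot(fL^{f+o(1)})$ for $f=o(\log L)$. Their algorithm needs the answers to all $O(n^2m^f)$ queries $(s,t,F)$. They asked for a deterministic covering of value about $e^f(L/f)^{f+o(1)}$, and \cite{BCCS26} asked for a fast query algorithm at near-optimal covering value. This leads to the following question.

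\begin{center}
\emph{Can a covering of near-optimal value be computed deterministically,\\ for all $L$ and $f$, in about the time needed to write it down?}
\end{center}

\subsection{Our Contributions}

Graphs are simple, directed or undirected, and have $n$ vertices, $m$ edges, integer weights in $[-M,M]$ with $M\ge1$, and no negative cycles. The notation $\Ot(\cdot)$ hides a factor $\log^{O(1)}(nM)$ whose exponent is an absolute constant. We write
\[
\Delta(b)=2^{O(\sqrt b\,\log^{3/2}(2b))},
\]
where the absolute constant in the exponent may change between occurrences. In particular, $\Delta(b)$ absorbs powers of $b$.

\begin{theorem}[$(L,f)$-\RPC]\label{thm:main}
Let $L,f\ge1$, $b=\min\{L,f\}$ and $\Lambda=\binom{L+f+1}{f}$. There is a deterministic algorithm that computes an $(L,f)$-\RPC{} of a given graph with
\[
\CV=\Ot\big(\Lambda\cdot\Delta(b)\big)\qquad\text{in time}\qquad \Ot\big(mn+m\cdot\Lambda\cdot\Delta(b)\big).
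\]
If $f\le L$, the query time, and hence $|\cG_F|$, is $\Ot(e^f\Delta(f))$. If $f>L$, the term $mn$ can be omitted.
\end{theorem}

Since $\Lambda\ge2^b$, the factor $\Delta(b)$ is $\Lambda^{o(1)}$ as $\Lambda\to\infty$. For constant $f$ the theorem gives $\Ot(L^f)$ subgraphs in time $\Ot(mn+mL^f)$, with query time $\Ot(1)$. For $f=o(\log L)$ we have $\Delta(f)=L^{o(1)}$, so for polynomially bounded weights it attains the covering value and query time requested in \cite{BCC26}. Table~\ref{tab} compares the bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcccc}
 & Determ. & Covering value & Construction & Query time\\\hline
\cite{WY13} & no & $\Ot(fL^f)$ & $O(m\cdot\CV)$ & $O(f\cdot\CV)$\\
\cite{BCCS26} & no & $\Ot\big(f^{3/2}\binom{L+f}{f}\big)$ & $O(m\cdot\CV)$ & $O(f\cdot\CV)$\\
\cite{KP24} & yes & $(O(Lf\log n))^{f+1}$ & $\Ot(m\cdot\CV)$ & $\Ot(f^2L)$\\
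\cite{BCC26}, $f=o(\log L)$ & yes & $\Ot(fL^{f+o(1)})$ & $n^{O(f)}$ & $\Ot(f^{5/2}L^{o(1)})$\\
Theorem~\ref{thm:main} & yes & $\Ot\big(\binom{L+f}{f}\Delta(f)\big)$ & $\Ot(mn+m\cdot\CV)$ & $\Ot(e^f\Delta(f))$\\\hline
\end{tabular}
\caption{Coverings for $f\le L$. In each row, $\CV$ stands for the stated bound.}\label{tab}
\end{table}

With more time, the factor $\Delta$ can be replaced by a polynomial.

\begin{theorem}[Polynomial Overhead]\label{thm:poly}
For $f\le L$, an $(L,f)$-\RPC{} of value $\binom{L+f}{f}\cdot(f\log(2n))^{O(1)}$ can be computed deterministically in time $(nL^f\log(2M))^{O(1)}$.
\end{theorem}

In particular, suppose that $f\le L$ and $L^f\le n^{O(1)}$, as in the oracle of \cite{WY13}. Then deterministic polynomial time suffices for the optimal covering value up to a polylogarithmic factor.

\paragraph{Lower Bound.} The quantity $\Lambda$ is the right one in the whole range of parameters.

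\begin{theorem}[Lower Bound]\label{thm:lower}
For all $L,f\ge1$ there is a directed acyclic graph with $O(f(L+f))$ vertices and weights in $\{0,\dots,\binom{L+f}{f}\}$ for which every $(L,f)$-\RPC{} has at least $\binom{L+f+1}{f}$ members.
\end{theorem}

The graph is a modification of that of \cite{BCCS26}. The gain over their bound is a factor of order $(1+f/L)^2$, so it matters for $f\gg L$. For constant $L$, for example, the bound is $\Omega(f^{L+1})$ rather than $\Omega(f^{L-1})$.

\paragraph{Restoration in Directed Graphs.} The restoration lemma of Afek, Bremler-Barr, Kaplan, Cohen and Merritt \cite{ABK02} says that a replacement path in an undirected weighted graph consists of $f+1$ original shortest paths and $f$ edges. See \cite{BP21,BW23} for refinements. The lemma is false in directed graphs, even for one fault. Take a long directed path with edges of weight $4$, and add an edge $(x,y)$, an edge from each path vertex to $x$, and an edge from $y$ to each path vertex, all of weight $1$. When $(x,y)$ fails, the long path is a replacement path, although none of its edges is an original shortest path. We show that a few trees per vertex repair the statement.

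\begin{theorem}[Directed Restoration]\label{thm:restore}
Let $G$ be a directed graph with $n\ge2$ vertices and weights in $\{1,\dots,M\}$. In deterministic time $\Ot(mn)$ one can compute, for each vertex $u$, a collection of $O(\log n\log(nM))$ out-trees of $G$ rooted at $u$, with the following property. Let $f\ge1$, let $F$ be a set of at most $f$ edges and vertices, and let $t$ be reachable from $s$ in $G\setminus F$. Then some shortest $s$-$t$ path in $G\setminus F$ is a concatenation of
\[
O\big(f^3\log^6n\,\log(nM)\big)
\]
pieces, each of which is a single edge or a path from the root in one of the trees.
\end{theorem}

The trees do not depend on $f$. We are not aware of an earlier statement of this kind for general directed graphs.

\paragraph{Hit and Miss Families.} We also improve the graph-independent object behind the main theorem of \cite{KP24}. Put $a=\max\{L,f\}$. Theorem~\ref{thm:HM} below yields a covering of value $\Ot(a\binom{a+b}{b}\Delta(b))$ in time $\Ot(m\cdot\CV)$, with no additive term. This replaces the $(ab)^{b+1}$ of \cite{KP24} by about $a\,(ea/b)^b$ when $a\gg b$.

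\subsection{Key Techniques}

\subsubsection{Thinning}
Let $f\le L$. For a path $P$ and a fault set $F$ we need a set of deleted edges that contains $F$ and misses $P$. We first find a set $T\supseteq F$ that retains only about a $1/p$ fraction of $P$, choosing from about $p^f$ candidates. The candidates are graphs of polynomials of degree less than $f$ over $\F_p$, so $T$ is found by interpolation. This is a classical way to build covering designs (see \cite{GKP95}), and gradual thinning of a path also drives \cite{BCC25,BCC26}. What matters for us is that the fraction is accurate to a factor $1+1/f$, so that almost nothing is lost. The remaining problem has a much smaller length parameter. We solve it by the hash-and-split method of Naor, Schulman and Srinivasan \cite{NSS95}, guessing the number of path edges in each part as Bshouty and Gabizon do \cite{BG15}.

Thinning needs a coloring of the edges that is balanced on $P$. If $P$ is an arbitrary set, we try about $p$ colorings, which is the source of the extra factor $L$. Theorem~\ref{thm:restore} lets us use \emph{one} coloring, because it suffices to balance $\Ot(n^2)$ tree paths. This follows the strategy of \cite{ACC19} of derandomizing through a small set of critical paths.

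\subsubsection{Restoration}
The undirected lemma is a pigeonhole argument. If many subpaths of a replacement path $P$ have shortcuts, then two shortcuts meet at the same fault, and they combine into a fault-free shortcut. In a directed graph, two such shortcuts only close a short cycle through the fault and a stretch of $P$.

We make such cycles rare. Every vertex routes flow to the vertices near it in the roundtrip metric, and congested vertices become expensive. Afterwards, vertices that are still close to each other are joined by many routes, which few faults cannot destroy. A shortest path in $G\setminus F$ therefore cannot return to a small ball many times. The trees are grown so as to avoid expensive vertices. Since $P$ itself may use expensive vertices, we repeat the process with the prices as the new supplies, for $O(\log n)$ levels.

This is a form of length-constrained expander hierarchy. Such decompositions were introduced in \cite{HRG22}, extended to directed graphs in \cite{HLSW25}, and used for approximate fault-tolerant distance labels in undirected graphs in \cite{HLRS26}. We use no theorem from these works. We build what we need in one pass, with the exponential prices of online routing \cite{AAP93}.

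\subsection{The Remaining Gap to the Randomized Construction}
Theorem~\ref{thm:main} falls short of a lossless derandomization in two ways. First, its overhead $\Delta(b)$ is superpolynomial in $b$. Theorem~\ref{thm:poly} removes this at the price of a larger running time. Second, for $f\le L$ it spends $\Ot(mn)$ time on shortest path computations. This term is dominated by the output when $\Lambda\ge n$, but not in general.

Some knowledge of the graph is necessary. A family that separates \emph{arbitrary} sets of $L$ and $f$ edges is a cover-free family. For constant $f$ and large $m$, it has size $\Omega(L^{f+1}\log m/\log L)$ \cite{SWZ00}. Accordingly, for $f\le L$ Theorems~\ref{thm:main} and~\ref{thm:poly} cover replacement paths, as the definition requires, and not all paths with $L$ edges.

\begin{open}
Can an \RPC{} of value $\Lambda\cdot\poly(b,\log n)$ be computed deterministically in time $\Ot(m\cdot\CV)$?
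\end{open}

\section{Preliminaries}

\paragraph{Notation.} Logarithms are to base $2$. For a path $P$, let $w(P)$ be its weight and $P[u,v]$ its subpath from $u$ to $v$. Families are indexed and may contain repetitions. We assume that $G$ has no isolated vertices, that $L\le n$, and that $f\le m$. An undirected edge is treated as two opposite edges that are kept or removed together.

\subsection{Replacement Paths and the Optimal Sampling Rate}\label{sec:weights}

One Bellman--Ford computation, in time $O(mn)$, gives vertex potentials that make all weights nonnegative without changing the shortest paths of any subgraph. We then replace each weight $w(e)$ by $n\,w(e)+1$. The new weights are positive integers of size $(nM)^{O(1)}$. In every subgraph, the new shortest paths are the old shortest paths with the fewest edges. It therefore suffices to construct a covering for the new weights, under which all replacement paths for a triple $(s,t,F)$ have the same number of edges.

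For positive integers $a,b$ define
\[
\Phi(a,b)=\frac{(a+b)^{a+b}}{a^ab^b}=\min_{0<\theta<1}\theta^{-b}(1-\theta)^{-a}.
\]
The minimum is attained at $\theta=b/(a+b)$, and $\Phi$ is increasing in both arguments.

\begin{fact}\label{fact:phi}
For positive integers $a,b,a',b'$ and real $p>0$:
\begin{enumerate}
\item[(i)] $\binom{a+b}{b}\le\Phi(a,b)=O\big(\sqrt{\min\{a,b\}}\big)\binom{a+b}{b}$;
\item[(ii)] $\Phi(a,b)\,\Phi(a',b')\le\Phi(a+a',b+b')$;
\item[(iii)] if $b^2\le a'\le(1+1/b)\,a/p$, then $p^b\,\Phi(a',b)\le e^2\,\Phi(a,b)$.
\end{enumerate}
\end{fact}
\begin{proof}
Part (i) follows from the binomial theorem and Stirling's formula. For (ii), bound both factors on the left using the $\theta$ that is optimal on the right. For (iii), write $\Phi(a,b)=(a/b)^b(1+b/a)^{a+b}$. Since $x/(1+x)\le\ln(1+x)\le x$,
\[
(ea/b)^b\le\Phi(a,b)\le(ea/b)^b\,e^{b^2/a}.
\]
Hence $p^b\Phi(a',b)\le e\,(epa'/b)^b\le e\,(1+1/b)^b(ea/b)^b\le e^2\Phi(a,b)$.
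\end{proof}

\subsection{Error Correcting Codes and Deterministic Sampling}

We use the explicit Gilbert--Varshamov codes of Porat and Rothschild. Let $H_p$ be the $p$-ary entropy function.

\begin{theorem}[\cite{PR11}]\label{thm:PR}
Let $p$ be a prime power and $0<\delta<1-1/p$. If $k\le(1-H_p(\delta))\ell$, then a linear code over $\F_p$ of dimension $k$, length $\ell$ and relative distance at least $\delta$ can be constructed deterministically in time $O(\ell p^k)$.
\end{theorem}

\begin{corollary}\label{cor:code}
Let $p\ge3$ be a prime.
\begin{enumerate}
\item[(i)] For $0<\eps\le1$ and $k\ge1$, one can find $\ell=O(kp\log p/\eps^2)$ vectors in $\F_p^k$, in time $O(\ell p^k)$, such that every nonzero vector is orthogonal to at most $(1+\eps)\ell/p$ of them.
\item[(ii)] One can find $O(p\log(pN))$ functions $[N]\to\F_p$, in time $Np^2\log^{O(1)}(pN)$, such that any two elements collide under at most a $2/p$ fraction of them. In particular, every set of size at most $\sqrt p$ is mapped injectively by one of them.
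\end{enumerate}
\end{corollary}
\begin{proof}
Let $\delta=1-(1+\eps)/p$. Then $(1-H_p(\delta))\ln p$ is the relative entropy between Bernoulli distributions with means $(1+\eps)/p$ and $1/p$, which is at least $\eps^2/(3p)$. The columns of the generator matrix give (i). For (ii), embed $[N]$ in $\F_p^k$ with $p^k\le pN$, and take inner products with the vectors from (i) for $\eps=1$.
\end{proof}

We say that a set $S$ \emph{separates} a pair $(A,B)$ of disjoint sets if $B\subseteq S$ and $A\cap S=\emptyset$. The next lemma is a standard use of pessimistic estimators \cite{Rag88}.

\begin{lemma}[Deterministic Sampling]\label{lem:sample}
Let $\theta\in(0,1)$ and $\eps\in(0,1/2]$ be rationals with $O(\log q)$ bits. Suppose we are given $K\ge2$ pairs $(A,B)$ of disjoint subsets of $[q]$, each with $\pi(A,B):=\theta^{|B|}(1-\theta)^{|A|}\ge\delta$. In deterministic time $\poly(q,K,1/\delta,1/\eps)$ one can find $r=O(\eps^{-2}\delta^{-1}\log K)$ subsets of $[q]$ such that each given pair is separated by $(1\pm\eps)\,r\,\pi(A,B)$ of them.
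\end{lemma}
\begin{proof}
Put each element in each set independently with probability $\theta$. Let $X$ be the number of sets separating a given pair. The Chernoff bounds on the two tails of $X$ are multiples of $\mathbb E[(1\pm\eps)^X]$. For the stated $r$, these $2K$ bounds sum to less than $1/2$. Conditioned on any partial choice, each of these expectations is an explicit product over the $r$ sets. Fix the $rq$ random bits one at a time without increasing the sum.
\end{proof}

\section{Hit and Miss Families}\label{sec:HM}

The following is the Boolean Hit and Miss hash family of \cite{KP24}, written as a set system and equipped with an index. It is also known as a cover-free family.

\begin{definition}[\HM{} Family]
An \emph{$(a,b)$-\HM{} family} on a universe $U$ is a family $\cS$ of subsets of $U$, together with a list $\cS_B\subseteq\cS$ for each $B\subseteq U$ with $|B|\le b$. Every set in $\cS_B$ contains $B$. For every $A\subseteq U\setminus B$ with $|A|\le a$, some set in $\cS_B$ separates $(A,B)$. The \emph{list time} is the time needed to output the indices of $\cS_B$, given $B$.
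\end{definition}

In this section $\Ot(\cdot)$ hides a factor $\log^{O(1)}(a+N)$.

\begin{theorem}[Small \HM{} Families]\label{thm:HM}
For $1\le b\le a$ there is an $(a,b)$-\HM{} family on $[N]$ of size $\Ot(a\,\Phi(a,b)\Delta(b))$ and list time $\Ot(a\,e^b\Delta(b))$. It can be constructed deterministically in time $\Ot(N\,a\,\Phi(a,b)\Delta(b))$.
\end{theorem}

Bshouty \cite{Bsh15} gave a linear-time construction of size $O(ab\binom{2ab}{b}\log N)$. Bshouty and Gabizon \cite{BG15} achieved the $(1+o(1))$-th power of the optimal size. The point of Theorem~\ref{thm:HM} is that its overhead is $2^{o(b)}$ however large $a$ is.

By adding $b$ dummy elements to the universe and deleting them from the output, we may assume that $|B|=b$ whenever convenient. We use the following observation repeatedly.

\begin{observation}[Thinning]\label{obs:thin}
Let $A,B$ be disjoint with $|B|\le b$, and let $T\supseteq B$ satisfy $|T\cap A|\le a'$. If $\cS$ is an $(a',b)$-\HM{} family, then $S\cap T$ separates $(A,B)$ for some $S\in\cS_B$.
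\end{observation}

We begin with small universes, where exhaustive search is affordable.

\begin{lemma}\label{lem:block}
Let $q\ge2$ and $1\le a,g\le q$. In time $q^{O(g^2)}$ one can construct an $(a,g)$-\HM{} family on $[q]$ of size $\Phi(a,g)\,q^{O(1)}$, together with a table of all its lists. Each list has size $e^gq^{O(1)}$.
\end{lemma}
\begin{proof}
First let $a\le g^2$. Apply Lemma~\ref{lem:sample} to all pairs with $|A|\le a$ and $|B|=g$, with $\theta=g/(a+g)$, $\eps=1/2$ and $\delta=1/\Phi(a,g)$. There are $q^{O(g^2)}$ pairs, and we obtain $r=\Phi(a,g)q^{O(1)}$ sets. The list of $B$ consists of the sets that separate $(\emptyset,B)$. There are at most $2r\theta^g$ of them, and $\Phi(a,g)\theta^g=(1+g/a)^a\le e^g$.

Now let $a>g^2$. Apply Lemma~\ref{lem:sample} to all pairs $(\emptyset,B')$ with $|B'|\in\{g,g+1\}$, with $\theta=g^2/a$, $\eps=1/(4g^2)$ and $\delta=\theta^{g+1}$. We obtain a family $\cT$ of $\theta^{-g}q^{O(1)}$ sets, of which $q^{O(1)}$ contain any given $B$ of size $g$. Among the sets containing $B$, each $x\notin B$ lies in at most a fraction $\theta(1+\eps)/(1-\eps)$. So if $A$ is disjoint from $B$ and $|A|\le a$, one of them has
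\[
|T\cap A|\le g^2\,\frac{1+\eps}{1-\eps}<g^2+1 .
\]
Take all intersections of a set of $\cT$ with a set of the $(g^2,g)$-\HM{} family from the first case, and form the lists in the same way. Observation~\ref{obs:thin} gives correctness. Fact~\ref{fact:phi}(iii) gives $\theta^{-g}\Phi(g^2,g)\le e^2\Phi(a,g)$.
\end{proof}

Next we handle the case where $a$ is polynomial in $b$.

\begin{lemma}\label{lem:medium}
For $b\le a\le4b^4$ there is an $(a,b)$-\HM{} family on $[N]$ of size $\Ot(\Phi(a,b)\Delta(b))$ and list time $\Ot(e^b\Delta(b))$. It can be constructed in time $\Ot(N\,\Phi(a,b)\Delta(b))$.
\end{lemma}
\begin{proof}
Choose a prime $q\in[(a+b)^2,2(a+b)^2]$, so that $q=(2b)^{O(1)}$. Let $\cH$ be the family of functions $[N]\to[q]$ from Corollary~\ref{cor:code}(ii). Put
\[
g=\Big\lceil\gamma\sqrt{b/\log(2b)}\,\Big\rceil,\qquad c=\lceil b/g\rceil .
\]
Here $\gamma>0$ is a constant small enough that Lemma~\ref{lem:block} runs in time $2^b(2b)^{O(1)}$. Note that $2^b\le\Phi(a,b)$ and $q^{O(c+g)}\le\Delta(b)$. For each $i\in[a]$, let $\cS^{(i)}$ be the $(i,g)$-\HM{} family on $[q]$ from that lemma.

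A member of our family is specified by the following choices:
\begin{itemize}
\item a function $h\in\cH$;
\item a partition of $[q]$ into $c$ possibly empty intervals $I_1,\dots,I_c$;
\item integers $a_1,\dots,a_c\in[a]$ with sum at most $a+c$;
\item a set $S_j\in\cS^{(a_j)}$ for each $j\in[c]$.
\end{itemize}
The member is $h^{-1}\big(\bigcup_j(S_j\cap I_j)\big)$. By Fact~\ref{fact:phi}(ii), the number of members is at most $|\cH|\,q^{O(c)}\,\Phi(a+c,b+g)$. Using $\theta=b/(a+b)$ in the definition of $\Phi$ gives
\[
\Phi(a+c,b+g)\le\Phi(a,b)\,(1+a/b)^g(1+b/a)^c\le\Phi(a,b)\,q^{g+c}.
\]
This proves the size bound. Each member can be written down in time $\Ot(N)\cdot\poly(b)$.

To form the list of $B$, go over all $h\in\cH$. For each $h$, fix one partition in which every interval contains at most $g$ elements of $h(B)$. Take all choices of the $a_j$, and all choices of $S_j$ from the list of $h(B)\cap I_j$ in $\cS^{(a_j)}$. This gives at most $|\cH|\,e^{b+g}q^{O(c)}$ sets, all containing $B$.

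Given $A$, choose $h$ injective on $A\cup B$ and $a_j=\max\{1,|h(A)\cap I_j|\}$. Choose $S_j$ to separate $(h(A)\cap I_j,\,h(B)\cap I_j)$. The resulting member separates $(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HM}]
By Lemma~\ref{lem:medium} we may assume $a>4b^4$. We also assume $|B|=b$, and let $N$ include the dummy elements.

If $b=1$, apply Corollary~\ref{cor:code}(ii) with a prime in $(2a,4a]$ and take all preimages $h^{-1}(j)$. This gives $\Ot(a^2)$ sets in time $\Ot(Na^2)$. Each element $u$ lies in $\Ot(a)$ of them. By a union bound, one of these misses any given $a$ elements other than $u$.

Now let $b\ge2$. Choose primes $r\in[b^2,2b^2]$ and $p\in[a/(2b^2),a/b^2]$, so that $p>r$. Put $a'=\lfloor(1+1/b)a/p\rfloor$, which lies in $[b^2,3b^2]$. Identify $[N]$ with a subset of $\F_p^k$, where $p^k\le pN$. Let $\cH$ be the family of functions $\alpha:[N]\to\{0,\dots,r-1\}$ from Corollary~\ref{cor:code}(ii), and regard their values as elements of $\F_p$. Let $c_1,\dots,c_\ell\in\F_p^{k+1}$ be the vectors from Corollary~\ref{cor:code}(i) for $\eps=1/b$, so that $\ell=\Ot(b^2p)=\Ot(a)$.

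For $\alpha\in\cH$, $i\in[\ell]$ and a polynomial $\psi$ over $\F_p$ of degree less than $b$, define
\[
T_{\alpha,i,\psi}=\big\{x\in[N]:\ \langle c_i,(x,\alpha(x)^b)\rangle=\psi(\alpha(x))\big\}.
\]
Given $B$, fix an $\alpha$ that is injective on $B$. For each $i$, interpolation gives a unique $\psi$ for which $T_i:=T_{\alpha,i,\psi}$ contains $B$. Let $(\lambda_u)_{u\in B}$ be the Lagrange basis for the points $\alpha(u)$. Then $x\in T_i$ if and only if $c_i$ is orthogonal to
\[
y_x=(x,\alpha(x)^b)-\sum_{u\in B}\lambda_u(\alpha(x))\cdot(u,\alpha(u)^b).
\]
This vector does not depend on $i$, and it is nonzero for $x\notin B$. Indeed, if $\alpha(x)=\alpha(u)$ for some $u\in B$, then $y_x=(x-u,0)$. Otherwise its last coordinate is $\prod_{u\in B}(\alpha(x)-\alpha(u))\neq0$.

Thus each $x\notin B$ lies in at most $(1+1/b)\ell/p$ of the sets $T_i$. So for every $A$ disjoint from $B$ with $|A|\le a$, some $i$ satisfies $|T_i\cap A|\le a'$.

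Let $\cS$ be the $(a',b)$-\HM{} family from Lemma~\ref{lem:medium}. Our family consists of all sets $S\cap T_{\alpha,i,\psi}$ with $S\in\cS$. The list of $B$ consists of the sets $S\cap T_i$ with $S\in\cS_B$ and $i\in[\ell]$. Correctness follows from Observation~\ref{obs:thin}. By Fact~\ref{fact:phi}(iii), the size is
\[
|\cH|\,\ell\,p^b\cdot\Ot\big(\Phi(a',b)\Delta(b)\big)=\Ot\big(a\,\Phi(a,b)\Delta(b)\big).
\]
The list time is $\Ot(\ell\,e^b\Delta(b))$. Finding the vectors $c_i$ takes time $O(\ell p^2N)$, which is within the claimed bound because $b\ge2$.
\end{proof}

\section{Restoration in Directed Graphs}\label{sec:restore}

In this section we prove Theorem~\ref{thm:restore}. Weights are positive integers. We fix
\[
H=\lceil\log n\rceil,\qquad R=2H+2,\qquad D=2HR .
\]
A walk $Q=(v_0,\dots,v_k)$ \emph{enters} the vertices $v_1,\dots,v_k$. For $x:V\to\mathbb R_{\ge0}$ we write $x(Q)=\sum_{i=1}^kx(v_i)$, which is additive under concatenation. For a vertex set $X$, we write $x(X)$ for the sum of $x$ over $X$.

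Given a \emph{scale} $\rho\ge1$, the \emph{$x$-length} of $Q$ is $w(Q)/\rho+x(Q)$. Let $d_x(u,v)$ be the minimum $x$-length of a closed walk that contains both $u$ and $v$. This is the roundtrip metric of the $x$-lengths, with infinite values allowed. Let $\Ball_x(z,r)=\{v:d_x(z,v)\le r\}$.

\subsection{Pricing the Vertices}

The next lemma takes supplies $\mu$ and finds prices $x$ of smaller total value. Under these prices, the supply within every small ball is robustly connected.

\begin{lemma}[Pricing]\label{lem:price}
Let $\rho$ be a scale and let $\mu:V\to(0,2D]$. One can compute $x:V\to(0,2D]$ with
\[
x(V)\le\tfrac14\mu(V)+\tfrac14
\]
and the following property. For every $z\in V$ and $Z\subseteq V$, the set $\Ball_x(z,R)$ has a partition $X_0,X_1,\dots,X_\Gamma$ with $\Gamma\le H(H+1)$ such that:
\begin{enumerate}
\item[(P1)] $\mu(X_0)=O(|Z|\log^4n)$;
\item[(P2)] if $k\ge1$ and $u,u'\in X_k$, there is a walk from $u$ to $u'$ of weight at most $2D\rho$ that does not enter $Z$.
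\end{enumerate}
The values of $x$ are powers of two and are at least $1/(8n)$. If the same holds for $\mu$, and $\rho\le2nM$ is a power of two, the running time is $\Ot(mn)$.
\end{lemma}
\begin{proof}
\emph{The algorithm.} Let $\lambda=8HD$, and let $\eps$ be the power of two in $(1/(8n),1/(4n)]$. Every vertex has a load, initially $0$, and a price
\[
x(v)=\eps\cdot2^{\lfloor\load(v)/\lambda\rfloor}.
\]
There is one round for each $u\in V$. Prices are updated only at the end of a round.

In the round of $u$, compute a shortest path out-tree and in-tree at $u$ for the current $x$-lengths. For each $v$ with $d_x(u,v)<\infty$, they give a closed walk $C_{uv}$ from $u$ to $v$ and back, of $x$-length $d_x(u,v)$. The walk $C_{uu}$ is trivial. For each $j\in\{0,\dots,H-1\}$, let $n_j$ be the least power of two that is at least $|\Ball_x(u,(2j+1)R)|$. Send $\mu(u)/n_j$ units along $C_{uv}$ for every $v$ in this ball. Each time a walk enters a vertex, the amount sent along it is added to the load of that vertex.

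The loads can be accumulated by subtree sums in the two trees, and all numbers have $O(\log(nM))$ bits. So a round takes $\Ot(m)$ time.

\smallskip
\emph{Loads and prices.} The round of $u$ sends at most $H\mu(u)$ units in total. Every walk used has $x$-length at most $D$ and enters each vertex at most twice. So a load grows by at most $2H\cdot2D=\lambda/2$ in one round, and a price at most doubles. A vertex whose price exceeds $D$ receives no more load. Hence $x(v)\le2D$ throughout, and
\begin{equation}\label{eq:load}
\load(v)\le\lambda\big(1+\log(2D/\eps)\big)=O(\log^4n).
\end{equation}

Charge each unit of load the price that the vertex has when it receives it. The round of $u$ is charged at most $HD\mu(u)$ in total. Before the price of $v$ rises from $X$ to $2X$, the vertex receives at least $\lambda/2$ units at price $X$. So $v$ collects at least $\frac\lambda2(x(v)-\eps)$, where $x(v)$ is its final price. Summing over $v$ gives
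\[
x(V)\le\eps n+\frac{2HD}{\lambda}\,\mu(V)\le\frac14+\frac14\mu(V).
\]

\smallskip
\emph{The partition.} Fix $z$ and $Z$. Let $u$ lie in $\Ball_x(z,R)$ for the final prices, and write $\Ball^u$ for balls under the prices used in the round of $u$. Prices only increase, so $u\in\Ball^u(z,R)$. Since $2^H\ge n$, there is a $j=j(u)\in\{0,\dots,H-1\}$ with
\[
|\Ball^u(z,(2j+2)R)|\le2\,|\Ball^u(z,2jR)|.
\]
Put $Y_u=\Ball^u(z,2jR)$. By the triangle inequality,
\[
Y_u\subseteq\Ball^u(u,(2j+1)R)\subseteq\Ball^u(z,(2j+2)R).
\]
Thus $u$ sent at least $\mu(u)/(4|Y_u|)$ units along $C_{uv}$ for every $v\in Y_u$.

Group the vertices $u$ by the pair $(j(u),\lfloor\log|Y_u|\rfloor)$. There are at most $H(H+1)$ groups. In a given group, let $Y$ be the set $Y_u$ of the member that was processed last. Balls shrink over time, so every member $u$ satisfies $Y\subseteq Y_u$ and $|Y_u|\le2|Y|$. Hence every member $u$ sent at least $\mu(u)/(8|Y|)$ units along $C_{uv}$ for each $v\in Y$.

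Call a member $u$ \emph{exceptional} if $C_{uv}$ enters $Z$ for at least half of the vertices $v\in Y$. Let $X_0$ consist of the exceptional vertices of all groups, and let $X_1,\dots,X_\Gamma$ be what remains of the groups. An exceptional vertex $u$ contributes at least $\mu(u)/16$ to the total load of $Z$, so \eqref{eq:load} gives (P1).

If $u,u'$ are non-exceptional members of one group, there is a $v\in Y$ such that neither $C_{uv}$ nor $C_{u'v}$ enters $Z$. Follow $C_{uv}$ from $u$ to $v$, and then $C_{u'v}$ from $v$ to $u'$. Each part has weight at most $D\rho$, which gives (P2).
\end{proof}

\subsection{Construction of the Trees}

We repeat the following for every scale $\rho=2,4,\dots,2^{\lceil\log(nM)\rceil}$. Let $x_0\equiv1$. For $i=0,\dots,H-1$, obtain $x_{i+1}$ by applying Lemma~\ref{lem:price} with $\mu=x_i$. By induction $x_i(V)\le n4^{-i}+1/3$, so
\begin{equation}\label{eq:top}
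x_H(V)<1 .
\end{equation}
For $0\le i<H$ put $y_i=x_{i+1}+\dots+x_H$. These functions depend on $\rho$, which we omit from the notation.

For $u\in V$ and $0\le i<H$, the tree $\Tree_{\rho,i}(u)$ is grown by Dijkstra's algorithm from $u$, with two changes. The \emph{label} of a path $\pi$ is the pair $(w(\pi),y_i(\pi))$, and labels are compared lexicographically. An edge is relaxed only if the extended path has $y_i$-value at most $H$. Since weights are positive, vertices are settled in nondecreasing order of their labels. So the tree has the following properties.
\begin{enumerate}
\item[(T1)] Every path $\pi$ from the root satisfies $y_i(\pi)\le H$.
\item[(T2)] Let $\pi$ be the tree path to $v$, and let $(v,v')$ be an edge with $y_i(\pi)+y_i(v')\le H$. Then $v'$ is in the tree, and the label of its tree path is at most that of $\pi\circ(v,v')$.
\end{enumerate}
Each vertex receives $O(\log n\log(nM))$ trees, and the total time is $\Ot(mn)$.

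\subsection{Decomposition of a Replacement Path}

Fix $F$ with $|F|\le f$ and a shortest $s$-$t$ path $P$ in $G\setminus F$. Let $Z$ consist of the failed vertices and the endpoints of the failed edges, so that $|Z|\le2f$. A walk that is not contained in $G\setminus F$ contains a vertex of $Z$. A walk that starts on $P$ and does not enter $Z$ is contained in $G\setminus F$.

A \emph{block of scale $\rho$} is a nonempty subpath of $P$ formed by the vertices $v$ with $w(P[s,v])\in[k\rho,(k+1)\rho)$, for some integer $k$. It has weight less than $\rho$. For $\rho\ge2$, call a block $I$ \emph{heavy} if there are $z\in Z$ and $0\le j<H$ with
\begin{equation}\label{eq:heavy}
x_j\big(V(I)\cap\Ball_{x_{j+1}}(z,R)\big)\ge1 .
\end{equation}
We show that heavy blocks are few, and that all other blocks decompose into few pieces.

\begin{lemma}\label{lem:few}
At each scale there are $O(f^2\log^5n)$ heavy blocks.
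\end{lemma}
\begin{proof}
Fix $z$ and $j$. Take the partition of $\Ball_{x_{j+1}}(z,R)$ from Lemma~\ref{lem:price}, where $\mu=x_j$. A block that satisfies \eqref{eq:heavy} either meets some $X_k$ with $k\ge1$, or contains vertices of $X_0$ of total $x_j$-value at least $1$. Blocks are vertex-disjoint, so by (P1) there are $O(f\log^4n)$ blocks of the second kind.

Let $u,u'\in X_k$ lie on $P$ in this order, where $k\ge1$. The subpath $P[u,u']$ is shortest in $G\setminus F$, so (P2) gives $w(P[u,u'])\le2D\rho$. Hence $X_k$ meets at most $2D+1$ blocks. So there are at most $\Gamma(2D+1)=O(\log^4n)$ blocks of the first kind. Finally, there are at most $2fH$ choices of $(z,j)$.
\end{proof}

Now fix a scale $\rho\ge2$. Let $Q=P[u,v]$ be a subpath with at least one edge. Its \emph{level} is the largest $i$ with $x_i(Q)\ge1$. The level exists because $x_0\equiv1$, and it is less than $H$ by \eqref{eq:top}. If $Q$ has level $i$, then $y_i(Q)\le H$. In that case call $Q$ \emph{good} if $\Tree_{\rho,i}(u)$ has a path from $u$ to $v$ that lies in $G\setminus F$ and has weight $w(Q)$. Otherwise call $Q$ \emph{bad}.

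\begin{claim}\label{cl:witness}
If $Q=P[u,v]$ is bad and has level $i$, then there are a vertex $v'$ of $Q$ and a path $\pi$ from $u$ to $v'$ such that $\pi$ contains a vertex of $Z$, $w(\pi)\le w(P[u,v'])$, and $y_i(\pi)\le H$.
\end{claim}
\begin{proof}
Suppose there is no such path. We show by induction along $Q$ that, for each vertex $v'$ of $Q$, the path to $v'$ in $\Tree_{\rho,i}(u)$ exists, lies in $G\setminus F$, has weight $w(P[u,v'])$, and has $y_i$-value at most $y_i(P[u,v'])$. For $v'=v$ this contradicts that $Q$ is bad.

The statement is trivial for $v'=u$. Assume it for the predecessor of $v'$ on $Q$. Since $y_i(Q)\le H$, property (T2) shows that the tree path $\pi$ to $v'$ exists and has label at most that of $P[u,v']$. By (T1) and our supposition, $\pi$ contains no vertex of $Z$, so it lies in $G\setminus F$. As $P[u,v']$ is shortest there, the two weights are equal. The lexicographic inequality then gives $y_i(\pi)\le y_i(P[u,v'])$.
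\end{proof}

\begin{lemma}\label{lem:light}
A block $I$ of scale $\rho\ge2$ that is not heavy is a concatenation of at most $8fH+1$ good subpaths and single edges.
\end{lemma}
\begin{proof}
Let $u$ be the first vertex of $I$, and let $v$ be the first later vertex of $I$ for which $P[u,v]$ is bad. Without its last edge, $P[u,v]$ is good or trivial, so it splits into at most two pieces. Continue from $v$ in the same way. The part that remains at the end is good or trivial. It suffices to show that we meet at most $4fH$ bad subpaths.

Suppose we meet more. To each bad subpath assign its level and a vertex of $Z$ on the path from Claim~\ref{cl:witness}. There are at most $2fH$ possible assignments, so three bad subpaths share a level $i$ and a vertex $z$. Call them $Q_k=P[u_k,v_k]$ for $k=1,2,3$, in their order along $P$. Let $\pi_k$ and $v_k'$ be as in the claim.

The subpath $W=P[v_1',u_3]$ contains $Q_2$, so its level $j$ is at least $i$. Consider the closed walk
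\[
C=\pi_1[z,v_1']\circ W\circ\pi_3[u_3,z].
\]
Its weight is at most $w(P[u_1,v_1'])+w(W)+w(Q_3)\le w(I)<\rho$. Since $j+1>i$, we have $x_{j+1}\le y_i$ pointwise. Since $W$ has level $j$, we have $x_{j+1}(W)<1$. Therefore $x_{j+1}(C)\le2H+1$, and the $x_{j+1}$-length of $C$ is at most $2H+2=R$.

It follows that every vertex of $W$ lies in $\Ball_{x_{j+1}}(z,R)$. But $x_j(W)\ge1$, so $I$ is heavy, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restore}]
At the largest scale, $P$ is a single block. Whenever the current decomposition contains a heavy block of scale $\rho$, replace it by the at most two blocks of scale $\rho/2$ inside it and the edge between them. Blocks of scale $1$ are single vertices and are not split.

By Lemma~\ref{lem:few}, there are $K=O(f^2\log^5n\log(nM))$ replacements. We end with at most $K$ edges and $K+1$ blocks, each of which is a single vertex or is not heavy. Lemma~\ref{lem:light} then splits $P$ into $O(fH(K+1))$ edges and good subpaths.

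Replace each good subpath by its tree path. The result is an $s$-$t$ walk in $G\setminus F$ of weight $w(P)$. Since weights are positive, it is a shortest path.
\end{proof}

\section{$(L,f)$-Replacement Path Covering}\label{sec:RPC}

We now show that a single coloring suffices for thinning when the sets to be thinned are assembled from an explicit collection. Let $\cD$ be a family of subsets of $E$ that includes all singletons, and let $\Sigma=\sum_{J\in\cD}|J|$. Call $A\subseteq E$ \emph{$\kappa$-admissible} if $|A|\le L$ and $A$ is a disjoint union of at most $\kappa$ members of $\cD$.

\begin{lemma}[Thinning Admissible Sets]\label{lem:thin}
Let $f\le L$, and put $\sigma=\log(2L\Sigma)$. Given $\cD$ and $\kappa$, one can compute an integer $a'\le(f\kappa\sigma)^{O(1)}$ with $f\le a'\le L$, and a family $\cT$ of subsets of $E$, such that:
\begin{enumerate}
\item[(i)] $|\cT|\cdot\Phi(a',f)=O(f^2\sigma)\cdot\Phi(L,f)$;
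\item[(ii)] given $F$ with $|F|\le f$, one can find in time $(f\sigma)^{O(1)}$ the index of a set $T_F\in\cT$ with $F\subseteq T_F$ and $|T_F\cap A|\le a'$ for every $\kappa$-admissible $A$.
\end{enumerate}
The algorithm is deterministic and runs in time $\Sigma\,\sigma^{O(1)}+m\,|\cT|\,(f\sigma)^{O(1)}$.
\end{lemma}
\begin{proof}
Let $r$ be the least power of two exceeding $f^2\sigma$. Let $\beta=Cf^2\kappa\sigma^2$ for a large constant $C$. If $L<\beta r^2$, take $\cT=\{E\}$ and $a'=L$. Otherwise let $d\ge2$ be the largest integer with $r^d\le L/\beta$. Write $r^d=2^k$, and note that $d\le k\le\sigma$.

\smallskip
\emph{A balanced coloring.} Put $\eta=1/(4f\sigma)$. We first describe how to split $E$ into two sides, $0$ and $1$, that are balanced on a given family of at most $\Sigma$ sets of total size at most $\Sigma$. Place the edges one at a time. Let $n_{J,0}$ and $n_{J,1}$ count the edges of $J$ placed so far on each side, and consider
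\[
\Psi=\sum_J\frac{(1+\eta)^{n_{J,0}}+(1+\eta)^{n_{J,1}}}{(1+\eta/2)^{n_{J,0}+n_{J,1}}}.
\]
Placing the next edge on a uniformly random side leaves $\Psi$ unchanged in expectation. So one of the sides does not increase $\Psi$, and it is found by inspecting only the sets that contain this edge. Evaluating the terms with relative error $1/(10\Sigma)$ costs at most a factor $2$ overall. Thus $\Psi\le4\Sigma$ at the end. Taking logarithms and using $\ln(1+\eta)\ge\eta/(1+\eta)$, we see that each side contains at most
\[
(1+\eta)\frac{|J|}{2}+\frac{2\ln(4\Sigma)}{\eta}
\]
edges of each set $J$.

Apply this splitting $k$ times. Each time, use the nonempty intersections of members of $\cD$ with the current color classes, and refine the classes by the two sides. We obtain a coloring $\chi$ of $E$ with $r^d$ colors. The additive terms form a geometric series, and $(1+\eta)^k\le1+1/(2f)$. So every color appears on at most $(1+\frac1{2f})|J|/r^d+O(f\sigma^2)$ edges of each $J\in\cD$. Since $L/r^d\ge\beta$, every color appears on at most
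\begin{equation}\label{eq:balanced}
\Big(1+\frac1{2f}\Big)\frac L{r^d}+O(\kappa f\sigma^2)\le\Big(1+\frac1f\Big)\frac L{r^d}
\end{equation}
edges of any $\kappa$-admissible set.

\smallskip
\emph{The family.} Identify the colors with the polynomials $\varphi$ over $\F_r$ of degree less than $d$. Let $p=r^{d-1}$. Fix an injection $\iota:\F_r\to\F_p$ and a bijection from $\F_r^{d-1}$ to $\F_p$. Let $\bar\varphi\in\F_p$ be the image of the vector of nonconstant coefficients of $\varphi$. For $\tau\in\F_r$ and a polynomial $\psi$ over $\F_p$ of degree less than $f$, let $T_{\tau,\psi}$ be the set of edges whose color $\varphi$ satisfies
\[
\bar\varphi=\psi\big(\iota(\varphi(\tau))\big).
\]
Let $\cT$ consist of these $rp^f$ sets.

For each $\tau$, the map $\varphi\mapsto(\varphi(\tau),\bar\varphi)$ is a bijection onto $\F_r\times\F_p$. So $T_{\tau,\psi}$ is a union of exactly $r$ color classes. By \eqref{eq:balanced}, it meets every admissible set in at most
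\[
a':=\lfloor(1+1/f)L/p\rfloor
\]
edges. We have $r\beta\le L/p<r^2\beta$ and $p\ge2$, which gives $f^2\le a'\le\min\{L,2r^2\beta\}$. Fact~\ref{fact:phi}(iii) now gives (i).

For (ii), note that $F$ uses at most $f$ colors, and two distinct colors agree at fewer than $d$ points. Since $\binom f2d<r$, some $\tau$ gives distinct values to the colors of $F$. Find such a $\tau$ by trying all of them. Interpolation then gives a $\psi$ with $F\subseteq T_{\tau,\psi}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f>L$. Take the $(f,L)$-\HM{} family on $E$ from Theorem~\ref{thm:HM}, and output the subgraph $(V,S)$ for each member $S$. For a path $P$ with at most $L$ edges that avoids $F$, some $S$ separates $(F,E(P))$. The bounds follow from Fact~\ref{fact:phi}(i) and the inequality $f\binom{L+f}{f}\le(L+1)\Lambda$.

Now let $f\le L$. Reweight $G$ as in Section~\ref{sec:weights} and compute the trees of Theorem~\ref{thm:restore}. Take a heavy path decomposition of each tree \cite{ST83}. Let $\cD$ consist of all single edges and, for every heavy path, the edge sets of its dyadic intervals. Each tree contributes total size $O(n\log n)$, so $\Sigma=\Ot(n^2)$.

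Every path from a root is a disjoint union of $O(\log^2n)$ members of $\cD$. So there is a $\kappa=\Ot(f^3)$ with the following property: if $(s,t,F)$ has a replacement path with at most $L$ edges, then it has one, say $P$, for which $E(P)$ is $\kappa$-admissible.

Apply Lemma~\ref{lem:thin} to obtain $\cT$ and $a'=\Ot(f^{O(1)})$. Let $\cS$ be the $(a',f)$-\HM{} family on $E$ from Theorem~\ref{thm:HM}. Define
\[
\cG=\{G\setminus(S\cap T):S\in\cS,\ T\in\cT\},\qquad
\cG_F=\{G\setminus(S\cap T_F):S\in\cS_F\}.
\]
No member of $\cG_F$ contains an edge of $F$. By Observation~\ref{obs:thin}, applied to $A=E(P)$ and $B=F$, some member of $\cG_F$ contains $P$.

By Lemma~\ref{lem:thin}(i) and Fact~\ref{fact:phi}(i),
\[
|\cG|=|\cT|\cdot\Ot\big(a'\,\Phi(a',f)\Delta(f)\big)=\Ot\big(\Phi(L,f)\Delta(f)\big)=\Ot\big(\Lambda\,\Delta(f)\big).
\]
A query finds $T_F$ and lists $\cS_F$, in time $\Ot(a'e^f\Delta(f))=\Ot(e^f\Delta(f))$. The trees and the coloring take time $\Ot(mn)$. All other steps take time $\Ot(m\Lambda\Delta(f))$.
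\end{proof}

For Theorem~\ref{thm:poly} we can afford to list the paths explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Reweight $G$ as in Section~\ref{sec:weights}. Deleting the members of the $(L,f)$-\HM{} family of Theorem~\ref{thm:HM} gives an \RPC{} with $(2L)^{O(f)}\log^{O(1)}(2n)$ subgraphs. In each subgraph, compute one shortest path for every pair of vertices, and keep those with at most $L$ edges. Let $\cD$ consist of their edge sets, together with all singletons. If $(s,t,F)$ has a replacement path with at most $L$ edges, then $\cD$ contains one. Also $\log\Sigma=O(f\log(2n))$.

Apply Lemma~\ref{lem:thin} with $\kappa=1$ to obtain $\cT$ and $a'\le\min\{L,(f\log(2n))^{O(1)}\}$. Choose a prime $q\in[(a'+f)^2,2(a'+f)^2]$, and let $\cH$ be the family of functions $E\to[q]$ from Corollary~\ref{cor:code}(ii). Form all pairs $(h(P\cap T),B)$ where
\[
h\in\cH,\quad P\in\cD,\quad T\in\cT,\quad|P\cap T|\le a',\quad B\subseteq[q]\setminus h(P\cap T),\quad|B|\le f .
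\]
There are $(nL^f)^{O(1)}$ such pairs. Apply Lemma~\ref{lem:sample} with $\theta=f/(a'+f)$, $\eps=1/2$ and $\delta=1/\Phi(a',f)$. This gives a family $\cS$ of $O(\Phi(a',f)\,f\log(2n))$ subsets of $[q]$ that separates every pair.

Output the graphs $G\setminus(T\cap h^{-1}(S))$ for $T\in\cT$, $h\in\cH$ and $S\in\cS$. By Lemma~\ref{lem:thin}(i) there are $\Phi(L,f)(f\log(2n))^{O(1)}$ of them. Let $P\in\cD$ be a replacement path for $(s,t,F)$. Take $T=T_F$, a function $h$ that is injective on $(P\cap T)\cup F$, and a set $S$ that separates $(h(P\cap T),h(F))$. The corresponding graph contains $P$ and no edge of $F$.
\end{proof}

\section{Lower Bounds for $(L,f)$-Replacement Path Covering}\label{sec:lower}

We combine the layered graph of \cite{BCCS26} with Bassalygo's bound for cover-free families (see \cite{DR82}). We recall the short proof of that bound.

\begin{lemma}[Bassalygo]\label{lem:bass}
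Let $r\ge0$. Suppose that none of $N$ given subsets of a ground set is contained in a union of at most $r$ of the others. Then the ground set has at least $\min\{N,\binom{r+2}{2}\}$ elements.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ the hypothesis says that the sets are nonempty, and the bound follows. Let $r\ge1$. If every set has an element that lies in no other set, there are at least $N$ elements. Otherwise some set has no such element, and so it has at least $r+1$ elements. Delete this set and its elements. The other $N-1$ sets satisfy the hypothesis for $r-1$. Hence there are at least $r+1+\min\{N-1,\binom{r+1}{2}\}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Layer $0$ consists of the source $s=(0,0)$. For $1\le i\le L-1$, layer $i$ consists of the vertices $(i,c)$ with $0\le c\le f$. There is an edge from $(i-1,c)$ to $(i,c')$ whenever $c\le c'$. Its weight is the total number of paths to layer $L-1$ that start at one of the vertices $(i,c'')$ with $c\le c''<c'$. Finally, add $\binom{f+2}{2}$ sinks, and join every vertex of layer $L-1$ to every sink by an edge of weight $0$.

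Call a path from $s$ to layer $L-1$ a \emph{stem}, and order the stems lexicographically. The weight of a stem equals the number of stems that precede it. In particular, all weights are at most $\binom{L+f}{f}$.

Let $\pi$ be a stem that ends at $(L-1,c)$. Let $F_\pi$ consist of the edges that leave a vertex of $\pi$ and go to a vertex with smaller second coordinate than the next vertex of $\pi$. Then $|F_\pi|=c$, and every earlier stem uses an edge of $F_\pi$.

Let $\cG$ be an $(L,f)$-\RPC. Let $\cG^\pi$ consist of the members of $\cG$ that contain $\pi$ and no edge of $F_\pi$. These subfamilies are pairwise disjoint, since of any two stems the earlier one uses an edge in the fault set of the later one.

For a sink $t$, let $e_t$ be the edge from the end of $\pi$ to $t$. Let $C_t$ be the set of members of $\cG^\pi$ that contain $e_t$. Suppose that $F_\pi$ fails together with at most $f-c$ edges $e_{t'}$, where $t'\ne t$. Then $\pi\circ e_t$ is the unique shortest $s$-$t$ path, and it has $L$ edges. So $C_t$ is not contained in the union of the corresponding sets $C_{t'}$. Lemma~\ref{lem:bass} gives
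\[
|\cG^\pi|\ge\binom{f-c+2}{2}.
\]

The stems ending at $(L-1,c)$ correspond to the $(L-1)$-tuples of nonnegative integers with sum $c$. The number $\binom{f-c+2}{2}$ counts the triples of nonnegative integers with sum $f-c$. Summing over all stems, $|\cG|$ is at least the number of $(L+2)$-tuples of nonnegative integers with sum $f$, which is $\binom{L+f+1}{f}$.
\end{proof}

For this graph $\log M=O(b\log(L+f))$. So on it the bounds of Theorems~\ref{thm:main} and~\ref{thm:lower} differ by a factor of only $\Delta(b)\log^{O(1)}n$.

\end{document}
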